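\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ulmod}{\operatorname{\underline{mod}}}
\newcommand{\ulhom}{\operatorname{\underline{Hom}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\tA}{\widetilde{\mathbb A}}
\newcommand{\tD}{\widetilde{\mathbb D}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\hB}{\widehat B}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
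\numberwithin{equation}{section}

\title{Derived normal forms of one-parametric selfinjective algebras:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bocian, Holm and Skowro\'nski listed normal forms, up to derived and stable
equivalence, for the standard one-parametric selfinjective algebras that are
not weakly symmetric. Their list is incomplete: it misses a tensor product of
two Nakayama algebras. We add one discrete parameter to the list and give a
short proof of the corrected theorem, using one kind of two-term tilting
complex and no Morita classification. We also determine exactly when the
original list suffices.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and the main result}

All algebras are basic, connected and finite dimensional over an algebraically
closed field $K$. Modules are finite dimensional left modules. A selfinjective
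algebra is \emph{standard} if it has a simply connected Galois covering, and
\emph{weakly symmetric} if its Nakayama permutation is the identity. A
representation-infinite algebra is \emph{one-parametric} if a single
$K[x]$-family accounts for almost all indecomposable modules of each dimension.
Equivalently, it has exactly one generic module \cite{CB}.

The main theorem of Bocian, Holm and Skowro\'nski \cite[Theorem 1]{BHS} asserts
that two families, $\Lambda(p,q,k,s,\theta)$ and $\Gamma^*(n)$, represent the
standard one-parametric selfinjective algebras that are not weakly symmetric,
up to derived equivalence and up to stable equivalence. Their proof starts from
the Morita classification in \cite{BS}. It applies three kinds of tilting
complexes in type $\tA$ and refers to \cite{BHS0} in type $\tD$. For the
converse it computes Auslander--Reiten sequences and compares the normal forms
with the weakly symmetric algebras.

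\emph{That theorem is false as stated}, because the first family is too small.
We enlarge it as follows. Let $p,q\geq0$, $k\geq2$ and $\theta\in K^\times$,
and let $a,b\in\Z/k$ be such that $a+b$ and $a-b$ are units. Take vertices
$i\in\Z/k$. For each $i$, add a path $\alpha_i$ of length $q+1$ from $i$ to
$i+a$ and a path $\beta_i$ of length $p+1$ from $i$ to $i+b$, all inner
vertices being new and distinct. The algebra $\Lambda(p,q,k,a,b,\theta)$ is
given by this quiver and the following relations:
\begin{itemize}
\item the last arrow of $\alpha_i$ times the first arrow of $\alpha_{i+a}$ is
zero, and likewise for $\beta_i$ and $\beta_{i+b}$;
\item all paths of length $p+q+3$ are zero;
\item $\alpha_i\beta_{i+a}=\theta_i\,\beta_i\alpha_{i+b}$, where
$\theta_1=\theta$ and $\theta_i=1$ for $i\neq1$.
\end{itemize}
The algebra $\Lambda(p,q,k,s,\theta)$ of \cite{BHS} is the case $a=-1$,
$b=s+1$.

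The second family is unchanged. For $n\geq1$, the quiver of $\Gamma^*(n)$
consists of a cycle of arrows $\beta_i:i\to i+1$ $(i\in\Z/n)$ and of arrows
$\alpha_1:1\to u$, $\alpha_2:u\to1$, $\gamma_1:1\to w$, $\gamma_2:w\to1$. The
relations are
\[
\alpha_1\alpha_2=\gamma_1\gamma_2=(\beta_1\cdots\beta_n)^2,\qquad
\alpha_2\beta_1=\gamma_2\beta_1=\beta_n\alpha_1=\beta_n\gamma_1
=\alpha_2\alpha_1=\gamma_2\gamma_1=0,
\]
together with the vanishing of all paths of length $2n+1$ on the cycle.

\begin{main}\label{main}
Let $A$ be a standard selfinjective algebra. Each of the following conditions
implies the other two.
\begin{enumerate}
\item[\rm(1)] $A$ is one-parametric and is not weakly symmetric.
\item[\rm(2)] $A$ is derived equivalent to some $\Lambda(p,q,k,a,b,\theta)$ or
some $\Gamma^*(n)$.
\item[\rm(3)] $A$ is stably equivalent to some $\Lambda(p,q,k,a,b,\theta)$ or
some $\Gamma^*(n)$.
\end{enumerate}
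\end{main}

\begin{main}\label{sharp}
If $a$ or $b$ is a unit of $\Z/k$, then $\Lambda(p,q,k,a,b,\theta)$ is
isomorphic to an algebra in the list of \cite{BHS}. Otherwise it is not even
stably equivalent to one.
\end{main}

Thus the implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold as stated in
\cite{BHS}, and the two theorems prove the original implication
$(1)\Rightarrow(2)$ in every case in which it is true. It is true whenever the
order of the Nakayama permutation is a prime power. It fails for
$N_2\otimes N_3$, where $N_r$ is the selfinjective Nakayama algebra with $r$
simple modules and radical square zero (Example~\ref{example}).

We use no result of \cite{BHS}, \cite{BHS0} or \cite{BS}. We start instead from
Skowro\'nski's description of the algebras as orbit algebras \cite{Sk}, on
which those papers also rest. In each type we choose an extremal algebra in the
derived equivalence class and show, by one mutation, that it has the required
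shape. In type $\tA$ we maximise the valency of a vertex of a Brauer graph. In
the other types we bring the simple modules as close together as possible in
the Auslander--Reiten quiver, which forces the radical to have cube zero. Only
one endomorphism algebra has to be computed. The implication
$(3)\Rightarrow(1)$ comes from a short argument in the Grothendieck group.

Several ingredients are due to others. The tilting complex is that of Okuyama
and Rickard \cite{Ok,Ri2}, and its effect on simple modules is Okuyama's lemma;
see \cite{Du}. The move on Brauer graphs is Kauer's \cite{Ka}, and collecting
the edges at one vertex goes back to Rickard \cite{Ri2}. Our ribbon sets are a
special case of the fractional Brauer graphs of Li and Liu \cite{LL}, whose
description of the domestic ones includes our enlarged family for $\theta=1$.
Xing extended Kauer moves to these graphs \cite{X1}, and classified their
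algebras in reduced genus zero by means of $A_\infty$-categories \cite{X2}.
The latter is the closest recent work. It treats the type $\tA$ algebras
without scalars, once they are presented by graphs, and its face invariants
correspond to those of Section~\ref{stable}. It does not treat type $\tD$. The
argument of Section~\ref{tree} is modelled on the reduction of piecewise
hereditary algebras by tilts \cite{HRS}; that type $\tE$ does not occur is
known from \cite{LS}. Asashiba, Itaba and Saor\'\i n \cite{AIS} recently found
a different omission, a missing scalar, in the weakly symmetric classification
\cite{BHS0}. We know of no earlier record of the omission described here.

Section~\ref{orbit} collects the facts we need on orbit algebras, and
Section~\ref{tilting} introduces the tilting complex. Sections~\ref{moving}
and~\ref{typeA} deal with type $\tA$, and Section~\ref{tree} with the other
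types. Theorem~\ref{main} is proved in Section~\ref{proof} and
Theorem~\ref{sharp} in Section~\ref{stable}. General references are
\cite{ARS,Ha,Rin1}.

\section{One-parametric selfinjective algebras}\label{orbit}

Paths and maps are composed from left to right, so that a path from $x$ to $y$
is a map $P_x\to P_y$ between indecomposable projective modules. We write $S_x$
for the top of $P_x$, $\nu$ for the Nakayama functor and $\sigma$ for the
Nakayama permutation. Thus $\nu P_x=P_{\sigma x}$, $\soc P_{\sigma x}=S_x$, and
$\tau=\nu\Omega^2$. We use the following general results.
\begin{itemize}
\item A derived equivalence of selfinjective algebras induces a triangle
equivalence of their stable categories \cite{Ri2}.
\item A stable equivalence induces a bijection on generic modules \cite{KZ}, so
it preserves the property of being one-parametric.
\item A stable equivalence between selfinjective algebras of Loewy length at
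least $3$ commutes on objects with $\tau$ and $\Omega$
\cite[X.1.9, X.1.12]{ARS}, and hence with $\nu$.
\item The one-parameter families of a special biserial algebra correspond to
its bands, and each band gives infinitely many tubes of rank one. Its
Auslander--Reiten sequences have at most two nonprojective middle terms
\cite{BR,WW}.
\end{itemize}

Let $B$ be a tilted algebra of Euclidean type $\Delta$, with repetitive
category $\hB$. Then $\cD=\ulmod\hB$ is equivalent to $D^b(\cH)$, where $\cH$
is the hereditary category of coherent sheaves on a weighted projective line
\cite{Ha,GL}. An indecomposable sheaf is torsion or a bundle. The torsion ones
form a $\mathbb P^1$-family of pairwise orthogonal tubes and have no nonzero
maps to bundles. The bundles form one component $\cC=\Z\Delta$, in which every
nonzero nonisomorphism is a sum of composites of irreducible maps. They are
exceptional and generate $K_0(\cD)$. An exceptional sheaf is determined by its
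class in $K_0(\cD)$.

\begin{theorem}[Skowro\'nski \cite{Sk}; see also \cite{ANS,DS}]\label{sk}
Every standard representation-infinite domestic selfinjective algebra is an
orbit algebra $A=\hB/(\varphi)$, where $B$ is as above and $(\varphi)$ is an
infinite cyclic group of automorphisms acting freely on objects with finitely
many orbits. For any such orbit algebra, the push-down functor
$\pi:\cD\to\ulmod A$ is exact and dense, preserves simple modules and
Auslander--Reiten triangles, and identifies two indecomposable objects exactly
when they lie in one $\varphi$-orbit. Moreover
$\ulhom_A(\pi M,\pi N)=\bigoplus_{i\in\Z}\cD(M,\varphi^iN)$.
\end{theorem}

We have $\varphi\cH=\cH[j]$ for some $j$, and then $A$ has $|j|$ families of
tubes. So $A$ is one-parametric exactly when $j=\pm1$, and we may take $j=1$.
We then call $A$ \emph{one-parametric of type $\Delta$}, and use $\pi$ to
identify its nonprojective indecomposable modules with the indecomposable
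objects of $\cH$. Since $\nu=\tau[2]$ on $\cD$, the functors
\[
\psi=\varphi[-1],\qquad \eta=\nu\varphi^{-2}=\tau\psi^{-2}
\]
preserve each $\cH[i]$. They induce $\Omega$ and $\nu$ on $A$-modules. As $\cH$
is hereditary, for $M,N\in\cH$ we get
\begin{align}
\ulhom_A(M,N)&=\Hom_\cH(M,N)\oplus\Ext^1_\cH(M,\psi N),\label{hom}\\
\Ext^1_A(M,N)&=\Ext^1_\cH(M,N)\oplus\Hom_\cH(M,\psi^{-1}N).\label{ext}
\end{align}

\begin{lemma}\label{order}
Let $A$ be one-parametric of type $\Delta$ and let $j\in\Z$. Then $\sigma^j=1$
if and only if $\nu^j$ fixes every module in $\cC$. Hence the order of $\sigma$
is invariant under stable equivalences between such algebras.
\end{lemma}

\begin{proof}
For indecomposable $M\in\cD$, the functor $\nu^j$ fixes $\pi M$ if and only if
$\eta^j$ fixes $M$. The simple $\hB$-modules are exceptional, since the quiver
of $\hB$ has no loops, and they generate $K_0(\cD)$. The bundles have the same
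two properties. So $\eta^j$ fixes all members of either family if and only if
it acts trivially on $K_0(\cD)$. The last claim follows because $\cC$ consists
of the modules that are not $\tau$-periodic.
\end{proof}

\begin{lemma}\label{forms}
The algebra $\Lambda(p,q,k,a,b,\theta)$ is standard and one-parametric of type
$\tA$, and its Nakayama permutation has order $k$. The algebra $\Gamma^*(n)$ is
one-parametric of type $\tD_{2n+3}$, and its Nakayama permutation has order $2$.
\end{lemma}

\begin{proof}
The first algebra is selfinjective and special biserial, and $\sigma$ adds
$a+b$ to all indices. Replacing $\Z/k$ by $\Z^2$ and $a,b$ by the standard
basis gives a Galois covering. Its quiver is a subdivided square grid in which
every square commutes up to a nonzero scalar, so it is simply connected. A band
can change direction only at the vertices $i\in\Z/k$. Hence the bands are the
closed zigzags
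\begin{equation}\label{zigzag}
\alpha_i\,\beta_{i+a-b}^{-1}\,\alpha_{i+a-b}\,\beta_{i+2(a-b)}^{-1}\cdots,
\end{equation}
and there are $\gcd(a-b,k)=1$ of them. The type is $\tA$ because no
Auslander--Reiten sequence has three nonprojective middle terms.

The Nakayama permutation of $\Gamma^*(n)$ is the transposition of $u$ and $w$.
Give $\alpha_1,\alpha_2,\gamma_1,\gamma_2,\beta_1$ degree $1$ and the other
arrows degree $0$. The socle lies in degree $2$. Therefore the associated
$\Z$-covering is $\hB$, where $B$ is its full subcategory on the objects $x_0$
and $x_1$ of degrees $0$ and $1$. The quiver of $B$ is
\[
2_0\to\cdots\to n_0\to1_0\to2_1\to\cdots\to n_1\to1_1,\qquad
u_1\leftarrow1_0\to w_1,\qquad u_0\to1_1\leftarrow w_0,
\]
and the only relations, for $n\geq2$, kill the paths from $n_0$ to $u_1$ and
$w_1$. Deleting $2_0,\dots,n_0$ leaves a hereditary algebra of type
$\tD_{n+4}$. Its thin module on the path from $1_0$ to $1_1$ is simple regular
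in the tube of rank $n+2$, and $B$ arises by attaching a linear branch with
$n-1$ vertices to this module. A tubular extension or coextension of type
$(2,2,2n+1)$ is tilted of type $\tD_{2n+3}$ \cite[4.9]{Rin1}, so this holds for
$B$. (The same algebra $B$ occurs in \cite[Section 7]{BHS}.) Finally, the
degree shift $\varphi$ satisfies $\varphi^2(1_0)=\sigma(1_0)$, whence
$\varphi\cH=\cH[1]$.
\end{proof}

\section{The tilting complex}\label{tilting}

Let $A$ be selfinjective and let $X$ be a proper $\sigma$-stable set of
vertices. For $y\notin X$, let $T_y$ be $P_y$ in degree $0$, and let $N_y$ be
the largest factor module of $P_y$ whose radical has all its composition
factors in $X$. For $x\in X$, let
\[
T_x=(P_x\xrightarrow{\ \partial\ }T_x^0)
\]
in degrees $-1$ and $0$, where $\partial$ is a minimal left
$\add(\bigoplus_{y\notin X}P_y)$-approximation. Let $T$ be the sum of all these
complexes.

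\begin{lemma}[Okuyama, Rickard]\label{mutation}
The algebra $\End(T)$ is derived equivalent to $A$ and is selfinjective with
Nakayama permutation $\sigma$. Under the induced stable equivalence, its simple
modules correspond to $\Omega^{-1}S_x$ $(x\in X)$ and $N_y$ $(y\notin X)$.
\end{lemma}

\begin{proof}
Clearly $T$ generates the homotopy category of projectives, and
$\Hom(T,T[1])=0$ by the approximation property. We have
$\nu T_z\cong T_{\sigma z}$ for every vertex $z$. The duality
$\Hom(U,V)\cong D\Hom(V,\nu U)$ therefore gives $\Hom(T,T[-1])=0$, and shows
that $\End(T)$ is selfinjective with permutation $\sigma$. Rickard's theorem
\cite{Ri1} gives the derived equivalence.

An object $Y$ corresponds to the simple module at $z$ if
$\bigoplus_{w,j}\Hom(T_w,Y[j])$ is one-dimensional and concentrated at
$(w,j)=(z,0)$. This is clear for $Y=S_x[1]$. For $Y=N_y$ we must show that
$\Hom(T_x^0,N_y)\to\Hom(P_x,N_y)$ is bijective for $x\in X$. It is onto by the
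approximation property. Suppose that $f\neq0$ lies in its kernel. Then $f$ is
onto, so it lifts to a split epimorphism $g:T_x^0\to P_y$. The image of
$\partial g$ lies in $L=\ker(P_y\to N_y)$, whose top has no factor in $X$.
Hence $\partial g=\partial g'$ for some $g':T_x^0\to L$. Now $g-g'$ is a split
epimorphism with $\partial(g-g')=0$, contrary to minimality.
\end{proof}

\section{Moving an edge}\label{moving}

A \emph{ribbon set} is a set $H$ with a permutation $h\mapsto h^+$, an
involution $h\mapsto h^*$, and a permutation $\sigma$ that commutes with both
and has finitely many orbits. We require that $h^*$ is never in the
$\sigma$-orbit of $h$, and that the first of $h^+,h^{++},\dots$ in that orbit
is $\sigma h$. The $\sigma$-orbits are then the half-edges of a Brauer graph
$G$, in which $*$ pairs half-edges and $+$ gives the cyclic orders. We also
require that $G$ is connected and has exactly one cycle, possibly a loop. Write
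$h^-$ for the predecessor of $h$, and $d(h)$ for the valency of the vertex of
$G$ below $h$.

Choose scalars with $\theta_h\theta_{h^*}=1$. Form the quiver with vertices
$[h]=\{h,h^*\}$ and arrows $\delta_h:[h]\to[h^+]$. Let $c_h$ be the path
$\delta_h\delta_{h^+}\cdots$ of length $d(h)$; it ends at $[\sigma h]$. Define
$A(H,\theta)$ by the relations
\[
\delta_h\delta_{h^{+*}}=0,\qquad c_h=\theta_hc_{h^*}.
\]
This is a selfinjective special biserial algebra (a category if $H$ is
infinite) with Nakayama permutation $\sigma$. It has a basis consisting of the
trivial paths, the other proper initial subpaths of the $c_h$, and one socle
path $c_h$ for each vertex. If $d(h)=1$, the arrow $\delta_h=c_h$ is
superfluous.

Let $H$ be finite. Fix an edge $X$ of $G$, and identify it with the set of
quiver vertices above it. Call $h$ \emph{movable} if $[h]\in X$ and $d(h)>1$,
and then put $\tilde h=h^{+*}$. Assume:
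\begin{itemize}
\item[$(*)$] $X$ is not a loop, and no $\tilde h$ lies above an end vertex of
$X$.
\end{itemize}
Define $H'$ by taking each movable $h$ out of its place and reinserting it
directly after $\tilde h$. In $G$, each end of $X$ that is not a leaf slides
along the next edge. The new graph is connected and has the same numbers of
vertices and edges, so $H'$ is a ribbon set.

\begin{lemma}\label{move}
$A(H,\theta)$ is derived equivalent to $A(H',\theta')$ for some $\theta'$.
\end{lemma}

\begin{proof}
By $(*)$, the vertices $[h^-]$, $[h^+]$ and $[\tilde h^+]$ lie outside $X$ when
$h$ is movable. For $x\in X$, the complex of Section~\ref{tilting} is therefore
\[
T_x=\Bigl(P_x\xrightarrow{\ \partial=(\delta_h)\ }\bigoplus_hP_{[h^+]}\Bigr),
\]
where $h$ runs over the one or two movable elements of $x$. Every radical map
from $P_x$ to a projective module factors through $\partial$. Let
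$j_h:P_{[h^+]}\to T_x$ be the inclusion. Let $z_x:T_x\to T_{\sigma x}$ be a
socle path in degree $-1$ and zero in degree $0$. It is not null-homotopic: a
homotopy $t$ with $t\partial=0$ has its image in the socle, and then
$\partial t=0$.

We send the arrows of $H'$ to the following maps. For movable $h$, put
\[
\delta'_{h^-}=\delta_{h^-}\delta_h,\qquad \delta'_{\tilde h}=j_h,
\]
and let $\delta'_h:T_{[h]}\to P_{[\tilde h^+]}$ be $\delta_{\tilde h}$ on the
summand indexed by $h$ and zero on the other. This is a chain map because
$\delta_h\delta_{\tilde h}=0$. Put $\delta'_g=z_{[g]}$ if $[g]\in X$ and
$d(g)=1$, and put $\delta'_g=\delta_g$ in all remaining cases.

\emph{Zero relations.} At $x\in X$ they hold because $j_h$ and $\delta'_{h^*}$
involve different summands, or because $z$ vanishes in degree $0$. Let
$[g]\notin X$. The new arrow arriving at $g$ ends with $\delta_{g^-}$. The new
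arrow leaving $g^*$ begins with $\delta_{g^*}$, unless $g=h^+$ with $h$
movable. So their product is zero, except in that case. There it equals
$\delta_{h^-}\delta_hj_h=\delta_{h^-}\partial$, which is null-homotopic.

\emph{Socle relations.} Since $j_h\delta'_h=\delta_{\tilde h}$, we have
$c'_g=c_g$ whenever $[g]\notin X$. For movable $h$, the map $c'_h$ has one
nonzero component, namely $c_{\tilde h}=\theta_{\tilde h}c_{h^+}$ from the
summand $h$ to the summand $\sigma h$. Write $c_h=\delta_ht$, and use the path
$t$ as a homotopy on the summand $h$. Then $\partial t=c_h$, while the only
nonzero component of $t\partial$ is $c_{h^+}$. So $c'_h$ is homotopic to a
nonzero multiple of $z_{[h]}$.

We obtain a homomorphism $A(H',\theta')\to\End(T)$ for suitable $\theta'$. It
kills no socle path, so it is injective.

\emph{Surjectivity.} Let $x,x'\in X$ and $y,y'\notin X$. A nonzero path from
$y$ to $y'$ is a product of new arrows. A map $P_y\to T_x$ is a sum of such
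products followed by maps $j_h$.

A map $T_x\to P_y$ is a family $(f_h)$ with $\sum\delta_hf_h=0$. Write
$f_h=\delta_{\tilde h}f_h'+f_h''$, where $f_h''$ is a combination of proper
initial subpaths of $c_{h^+}$. These end at $y\notin X$, so they have length at
most $d(h)-2$. Their products with the arrows $\delta_h$ are therefore distinct
basis elements. Hence $f_h''=0$, and the map is $\sum\delta'_hf'_h$.

Finally, take a map $T_x\to T_{x'}$. After subtracting a multiple of the
identity if $x=x'$, its component in degree $-1$ is radical, so it can be
removed by a homotopy. The map is then a sum of maps $T_x\to P_{[h^+]}$
followed by maps $j_h$. Lemma~\ref{mutation} completes the proof.
\end{proof}

\section{Derived normal forms in type $\tA$}\label{typeA}

In this section $A=\hB/(\varphi)$ is one-parametric of type $\tA$ and is not
weakly symmetric.

\begin{proposition}\label{ribbon}
$A\cong A(H,\theta)$ for some finite ribbon set $H$.
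\end{proposition}

\begin{proof}
The algebra $B$ is gentle, and its quiver $Q$ has no oriented cycle and as many
arrows as vertices \cite{AS}. Hence $\hB=A(\widehat H,1)$, with the following
graph $\widehat G$ \cite{Rin2,Sc}. Its edges are the vertices of $Q$. Its
vertices are the maximal nonzero paths of $B$, supplemented by trivial paths so
that every vertex of $Q$ lies on exactly two. A path of length $l$ has valency
$l+1$, so $\widehat G$ has $2|Q_0|-|Q_1|=|Q_0|$ vertices. Thus $\widehat G$ has
exactly one cycle. It has no loop, since $Q$ has no oriented cycle.

We note that if $\varphi^2$ preserves the $\sigma$-orbit of an object $y$, then
$\eta S_y\cong S_y$. Indeed $\eta S_y\cong\nu^jS_y$ for some $j$, and $j=0$
because $\eta$ preserves each $\cH[i]$.

\emph{All spaces $\hB(x,y)$ have dimension at most one.} Suppose that
$\dim\hB(x,y)\geq2$. Then the edges below $x$ and $y$ are parallel and form the
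cycle. So $\varphi$ permutes these two $\sigma$-orbits, and
$\eta S_y\cong S_y$. The two paths from $x$ to $y$ form a band, which gives
modules with top $S_y$ in infinitely many tubes. An object in a tube of $\cD$
receives nonzero maps from only two tubes, so $S_y$ is a shifted bundle. In
type $\tA$ the component $\cC$ consists of the line bundles, indexed by the
Picard group. An autoequivalence acts on this group by a translation, possibly
composed with the exchange of its two generators \cite{LM}. So
$\eta=\tau\psi^{-2}$ acts by a translation. It has a fixed point, so it fixes
all of $\cC$. This contradicts Lemma~\ref{order}.

It follows that $\varphi$ permutes the arrows $\delta_h$ up to scalars. It
preserves zero relations, so it induces automorphisms of $\widehat H$ and of
the Brauer graph $\widehat G$. An automorphism of $\widehat G$ that fixes a
half-edge is trivial. If $\varphi$ reflected the cycle, then $\varphi^2$ would
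be trivial on $\widehat G$. Then $\eta$ would fix every simple module, and $A$
would be weakly symmetric. Hence $\varphi$ rotates the cycle, and each power of
$\varphi$ either is trivial on $\widehat G$ or fixes no vertex and no edge.
Therefore $H=\widehat H/(\varphi)$ is a ribbon set, with graph
$\widehat G/(\varphi)$. As $(\varphi)$ acts freely on $\widehat H$, we can
rescale the arrows so that $\varphi(\delta_h)=\delta_{\varphi h}$. Then
$A=A(H,\theta)$ for some $\theta$.
\end{proof}

\begin{proposition}\label{normalA}
$A$ is derived equivalent to some $\Lambda(p,q,k,a,b,\theta)$.
\end{proposition}

\begin{proof}
Consider all algebras $A(H,\theta)$ with $\sigma\neq1$ that are derived
equivalent to $A$. They are one-parametric and have the same number of simple
modules. Choose one of them, and a vertex $v$ on the cycle of its graph $G$, so
that the valency of $v$ is as large as possible.

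\emph{The cycle has odd length.} For each $h$ above the cycle, follow
$\delta_h\delta_{h^+}\cdots$ to the next element above the cycle. Every quiver
vertex above the cycle is the source of two of these paths and the target of
two. Traversing them alternately forwards and backwards partitions them into
bands. If the cycle were even, we could colour its edges alternately. Each of
our paths would change colour, so all sources in one band would have the same
colour, and there would be at least two bands. In particular, $G$ has no
parallel edges.

\emph{Every vertex other than $v$ is a leaf.} Otherwise some neighbour
$v'\neq v$ of $v$ is not a leaf. Let $X$ be the edge which, at $v'$, directly
precedes the edge leading to $v$. There are no parallel edges, and no loops
away from $v$. So $X$ is not incident with $v$, and $(*)$ holds. The move of
Lemma~\ref{move} slides an end of $X$ to $v$ and so raises the valency of $v$.
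If $X$ was not on the cycle, the cycle is unchanged. If it was, then $G-X$ is a
tree and the moved edge lies on the new cycle. In both cases $v$ is still on
the cycle, contrary to our choice.

So $G$ is a loop at $v$, with $q$ leaves on one side and $p$ on the other.
Label the quiver vertices above the loop by $\Z/k$, so that $\sigma(i)=i+1$.
Here $k\geq2$, because $\sigma\neq1$ commutes with the transitive group
generated by $+$ and $*$, and so fixes no element of $H$. The paths used above
are now $\alpha_i:i\to i+a$ and $\beta_i:i\to i+b$, of lengths $q+1$ and $p+1$,
with $a+b=1$. After deleting the superfluous arrows we have the relations of
$\Lambda(p,q,k,a,b,\theta)$, but with arbitrary nonzero scalars $\theta_i$. By
\eqref{zigzag}, $a-b$ is a unit.

Rescaling an arrow of $\alpha_{i+b}$ transfers any chosen factor from
$\theta_i$ to $\theta_{i+b}$. Rescaling an arrow of $\beta_{i+a}$ does the same
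for $\theta_i$ and $\theta_{i+a}$. Since $a$ and $b$ generate $\Z/k$, we can
make $\theta_i=1$ for all $i\neq1$.
\end{proof}

\section{Derived normal forms in the other types}\label{tree}

\begin{proposition}\label{normalD}
Let $A$ be one-parametric of type $\Delta$ and not weakly symmetric, where
$\Delta$ is a tree. Then $\Delta=\tD_{2n+3}$ for some $n\geq1$, and $A$ is
derived equivalent to $\Gamma^*(n)$.
\end{proposition}

\begin{proof}
Since $\Delta$ is a tree, there is a \emph{height} function $\hgt:\cC\to\Z$
that increases by one along every arrow. Give the indecomposable torsion
sheaves height $\infty$. A nonzero nonisomorphism $M\to N$ between
indecomposable sheaves, with $N\in\cC$, forces $\hgt M<\hgt N$.

The simple $\hB$-modules generate $\cD$, so some simple $A$-module has finite
height. Every automorphism of $\cC$ shifts heights by a constant. As $\nu$
permutes the finitely many simple modules in $\cC$, it preserves heights. Since
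$\tau=\nu\Omega^2$ lowers them by two, $\Omega$ lowers them by one.

Consider the selfinjective algebras $A'$ derived equivalent to $A$, each with a
triangle equivalence $\ulmod A'\simeq\ulmod A$. Heights and the formulae
\eqref{hom} and \eqref{ext} carry over to $A'$. Keep those $A'$ that have
$\sigma\neq1$ and a simple module of finite height. Choose one with the fewest
simple modules of infinite height and, subject to that, with the smallest
difference between the largest and smallest finite heights of simple modules.
Let $m$ be the smallest height, and let $X$ be the $\sigma$-stable set of
vertices at which it is attained.

\emph{Step 1. All simple $A'$-modules have height $m$.} Suppose not, and apply
Lemma~\ref{mutation} to $X$. The new simple modules $\Omega^{-1}S_x$ have
height $m+1$. We claim that for $y\notin X$
\begin{equation}\label{squeeze}
N_y=S_y\qquad\text{or}\qquad m<\hgt N_y<\hgt S_y.
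\end{equation}
The module $N_y$ is built from $S_y$ by successive nonsplit extensions
\[
0\to S_x\to M'\to M\to0,\qquad x\in X,
\]
in which $M$ and $M'$ have top $S_y$. Assume inductively that $M$ is
nonprojective and $\hgt M>m$. The module $\Omega^{-1}S_x$ has height $m+1$ and
top $S_{\sigma x}\neq S_y$. Hence $\Hom_\cH(M,\psi^{-1}S_x)=0$. By \eqref{ext},
our extension comes from an exact sequence $0\to S_x\to E\to M\to0$ in $\cH$,
and $\pi E\cong M'$ in the stable category. So $E$ is indecomposable and $M'$
is nonprojective. As $E$ contains the bundle $S_x$, it is a bundle, and
$m<\hgt E<\hgt M$. This proves \eqref{squeeze}.

By the first minimality condition, $N_y=S_y$ whenever $\hgt S_y=\infty$. By the
second, no simple module has finite height greater than $m$, since the mutation
raises the smallest height and would not raise the largest. Thus $N_y=S_y$ for
all $y\notin X$, that is, $\Ext^1(S_y,S_x)=0$ for all $y\notin X$ and $x\in X$.
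For such $x$ and $y$ it follows that $\Hom(P_x,P_y)=0$, and by duality
$\Hom(P_y,P_{\sigma x})=0$. This is impossible because $A'$ is connected.

\emph{Step 2. $\rad^3A'=0$.} Let $M$ be indecomposable of height $m$. It has a
stably nonzero map onto a simple module $S$. By Serre duality and comparison of
heights,
\[
\Ext^1_\cH(M,\psi S)=D\Hom_\cH(\psi S,\tau M)=0.
\]
So \eqref{hom} gives $\Hom_\cH(M,S)\neq0$, and $M\cong S$. Now
$\rad P_y/\soc P_y$ is the nonprojective middle term of the Auslander--Reiten
sequence starting at $\rad P_y=\Omega S_y$, which has height $m-1$. Its
summands have height $m$, so they are simple.

\emph{Step 3. The quiver and relations.} View $\Delta$ as the graph of
$\tau$-orbits in $\cC$, coloured by the parity of the height. The vertices of
$A'$ form one colour class, and $\Omega$ induces an automorphism $\omega$ of
$\Delta$ that exchanges the colours. We have $\sigma=\omega^{-2}$. By Step~2
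there is one arrow $x\to y$ if $x$ is adjacent to $\omega y$, and none
otherwise.

The only Euclidean trees with a colour-exchanging automorphism are the
$\tD_{2n+3}$ with $n\geq1$. Here $\omega$ reverses the path formed by the $2n$
inner vertices. Since $\omega^2\neq1$, it permutes the four leaves cyclically.
So the quiver of $A'$ consists of
\[
1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n,\qquad
u\rightleftarrows1\rightleftarrows w,\qquad\text{and a loop at }n,
\]
and $\sigma$ is the transposition of $u$ and $w$.

As $\rad^2A'=\soc A'$, a path of length two from $x$ is zero unless it ends at
$\sigma x$. Every arrow extends to a nonzero path of length two, and there are
no multiple arrows. So all paths of length two from $x$ to $\sigma x$ are
nonzero, and they are proportional. We make them equal by rescaling the arrows
$i\to i-1$ for $i=n,\dots,2$ in turn, and then $1\to u$ and $1\to w$.

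Thus $A'$ depends only on $n$. By Lemma~\ref{forms}, the same argument applies
to $\Gamma^*(n)$, which is therefore derived equivalent to $A'$ as well.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

If (1) holds, then $A$ is one-parametric of some Euclidean type by
Theorem~\ref{sk}, and (2) follows from Proposition~\ref{normalA} or
Proposition~\ref{normalD}. Rickard's theorem \cite{Ri2} gives
$(2)\Rightarrow(3)$.

Assume (3). The normal forms are one-parametric by Lemma~\ref{forms}, so $A$ is
one-parametric by \cite{KZ}. Since $A$ is standard, Theorem~\ref{sk} and
Lemma~\ref{order} apply. They show that the Nakayama permutation of $A$ has
order $k\geq2$ or order $2$. Hence $A$ is not weakly symmetric. \qed

\section{Stable equivalences}\label{stable}

Let $\Lambda=\Lambda(p,q,k,a,b,\theta)$. Relabelling the vertices multiplies
$a$ and $b$ by any chosen unit. This does not affect whether $a$ or $b$ is a
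unit, and it allows us to assume $a+b=1$.

\begin{proposition}\label{invariants}
If $a+b=1$, the stable equivalence class of $\Lambda$ determines $k$ and the
set $\{(q,a),(p,b)\}$.
\end{proposition}

\begin{proof}
Lemma~\ref{order} gives $k$. Write $\Lambda=A(H,\theta)$ as in the proof of
Proposition~\ref{normalA}. The uniserial modules $U_h=\Lambda\delta_h$ are
pairwise nonisomorphic, with $\nu U_h=U_{\sigma h}$ and
$\Omega^{-1}U_h=U_{h^{+*}}$.

Consider the $(2q+1)k$ modules given by the arrows of the paths $\alpha_i$ and
by the superfluous arrows at their inner vertices. The operator $\Omega^{-1}$
passes through these two kinds alternately, and permutes the $2q+1$ orbits of
$\nu$ cyclically. In one round, the $q+1$ ordinary arrows add $a$ to the index
and each of the $q$ superfluous arrows adds $1$. So on these modules
\begin{equation}\label{monodromy}
\Omega^{-(2q+1)}=\nu^{q+a},\qquad\text{and hence}\qquad
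\tau^{2q+1}=\nu^{1-2a}=\nu^{b-a}.
\end{equation}
As $2q+1$ is odd and $b-a$ is a unit, they form one $\tau$-orbit, in a tube of
rank $(2q+1)k$. Both $\Omega$ and $\nu$ act on this tube as powers of $\tau$.
So \eqref{monodromy} holds on the whole tube, and $\nu$ has order $k$ there.
The tube therefore determines $(q,a)$.

In the same way the $\beta_i$ give a tube that determines $(p,b)$. It is a
different tube because $a\neq b$. In type $\tA$ there are at most two tubes of
rank greater than one, so there are no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $a$ or $b$ is a unit, we may exchange the roles of $\alpha$ and $\beta$ if
necessary and relabel so that $a=-1$. This gives an algebra of \cite{BHS}, with
$s=b-1$. If neither is a unit, Proposition~\ref{invariants} shows that
$\Lambda$ is not stably equivalent to any of those algebras. Nor is it stably
equivalent to $\Gamma^*(n)$, whose nonperiodic component has a different type.
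\end{proof}

If $k$ is a prime power, then $a+b=1$ forces $a$ or $b$ to be a unit. For every
other $k\geq2$, a nontrivial idempotent $a\in\Z/k$ and $b=1-a$ give a
counterexample to \cite[Theorem 1]{BHS}, since $(a-b)^2=1$.

\begin{example}\label{example}
The smallest case is $N_2\otimes N_3=\Lambda(0,0,6,3,4,1)$. It has vertices
$\Z/6$, arrows $\alpha:i\to i+3$ and $\beta:i\to i+4$, and relations
$\alpha^2=\beta^2=0$ and $\alpha\beta=\beta\alpha$. It is standard, it has one
band, and its Nakayama permutation is a $6$-cycle.

The failure of derived equivalence can also be checked by hand. The only
algebras in the list of \cite{BHS} with six simple modules and a Nakayama
permutation of order $6$ are those with $p=q=0$, $k=6$ and $s=5$. Their Cartan
matrix has rank $5$, whereas that of $N_2\otimes N_3$ has rank $3$.

This algebra is already missing from the Morita classification of \cite{BS}, as
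reproduced in \cite[Theorem 1.3]{BHS}. It has no uniserial projective module,
so its Brauer graph there would have to be a hexagon, with arrows $i\to i-1$
and $i\to i+s+1$ for $s=3$ or $s=5$. Neither quiver has two opposite arrows
between distinct vertices, but the quiver of $N_2\otimes N_3$ does.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{AIS} H. Asashiba, A. Itaba, M. Saor\'\i n, On a derived equivalence
classification of weakly symmetric algebras of Euclidean type,
arXiv:2610.15517.

\bibitem{ANS} I. Assem, J. Nehring, A. Skowro\'nski, Domestic trivial
extensions of simply connected algebras, Tsukuba J. Math. 13 (1989), 31--72.

\bibitem{AS} I. Assem, A. Skowro\'nski, Iterated tilted algebras of type
$\tA_n$, Math. Z. 195 (1987), 269--290.

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal\o, Representation Theory of
Artin Algebras, Cambridge University Press, 1995.

\bibitem{BHS0} R. Bocian, T. Holm, A. Skowro\'nski, Derived equivalence
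classification of weakly symmetric algebras of Euclidean type, J. Pure Appl.
Algebra 191 (2004), 43--74.

\bibitem{BHS} R. Bocian, T. Holm, A. Skowro\'nski, Derived equivalence
classification of one-parametric selfinjective algebras, J. Pure Appl. Algebra
207 (2006), 491--536. Statements and numbering are quoted from the arXiv
version of July 2005.

\bibitem{BS} R. Bocian, A. Skowro\'nski, One-parametric selfinjective algebras,
J. Math. Soc. Japan 57 (2005), 491--512.

\bibitem{BR} M. C. R. Butler, C. M. Ringel, Auslander--Reiten sequences with
few middle terms and applications to string algebras, Comm. Algebra 15 (1987),
145--179.

\bibitem{CB} W. Crawley-Boevey, Tame algebras and generic modules, Proc. London
Math. Soc. 63 (1991), 241--265.

\bibitem{DS} P. Dowbor, A. Skowro\'nski, Galois coverings of
representation-infinite algebras, Comment. Math. Helv. 62 (1987), 311--337.

\bibitem{Du} A. Dugas, Torsion pairs and simple-minded systems in triangulated
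categories, Appl. Categ. Structures 23 (2015), 507--526.

\bibitem{GL} W. Geigle, H. Lenzing, A class of weighted projective curves
arising in representation theory of finite dimensional algebras, Lecture Notes
in Math. 1273, Springer, 1987, 265--297.

\bibitem{Ha} D. Happel, Triangulated Categories in the Representation Theory of
Finite Dimensional Algebras, Cambridge University Press, 1988.

\bibitem{HRS} D. Happel, J. Rickard, A. Schofield, Piecewise hereditary
algebras, Bull. London Math. Soc. 20 (1988), 23--28.

\bibitem{Ka} M. Kauer, Derived equivalence of graph algebras, Contemp. Math.
229 (1998), 201--213.

\bibitem{KZ} H. Krause, G. Zwara, Stable equivalence and generic modules, Bull.
London Math. Soc. 32 (2000), 615--618.

\bibitem{LM} H. Lenzing, H. Meltzer, The automorphism group of the derived
category for a weighted projective line, Comm. Algebra 28 (2000), 1685--1700.

\bibitem{LS} H. Lenzing, A. Skowro\'nski, Roots of Nakayama and
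Auslander--Reiten translations, Colloq. Math. 86 (2000), 209--230.

\bibitem{LL} N. Li, Y. Liu, Fractional Brauer configuration algebras III:
fractional Brauer graph algebras of type MS, arXiv:2412.13449.

\bibitem{Ok} T. Okuyama, Some examples of derived equivalent blocks of finite
groups, unpublished manuscript.

\bibitem{Ri1} J. Rickard, Morita theory for derived categories, J. London Math.
Soc. 39 (1989), 436--456.

\bibitem{Ri2} J. Rickard, Derived categories and stable equivalence, J. Pure
Appl. Algebra 61 (1989), 303--317.

\bibitem{Rin1} C. M. Ringel, Tame Algebras and Integral Quadratic Forms,
Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{Rin2} C. M. Ringel, The repetitive algebra of a gentle algebra, Bol.
Soc. Mat. Mexicana 3 (1997), 235--253.

\bibitem{Sc} S. Schroll, Trivial extensions of gentle algebras and Brauer graph
algebras, J. Algebra 444 (2015), 183--200.

\bibitem{Sk} A. Skowro\'nski, Selfinjective algebras of polynomial growth,
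Math. Ann. 285 (1989), 177--199.

\bibitem{WW} B. Wald, J. Waschb\"usch, Tame biserial algebras, J. Algebra 95
(1985), 480--500.

\bibitem{X1} B. Xing, Two-term tilting complexes of biserial fractional Brauer
graph algebras, arXiv:2605.27738.

\bibitem{X2} B. Xing, Lifting $A_\infty$-structures through coverings with
applications to fractional Brauer graph algebras, arXiv:2609.27660.

\end{thebibliography}

\end{document}
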